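\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\imath\partial\bar{\partial}}
\newcommand{\Hext}{\ol{\mathcal{H}}^{(k)}_{g,n}}
\newcommand{\PH}{\Pb\mathcal{H}^{(k)}_{g,n}}
\newcommand{\PHext}{\Pb\ol{\mathcal{H}}^{(k)}_{g,n}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Curvature integrals of the Hodge norm]{On the curvature integrals of the
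Hodge norm in moduli spaces of projectivized $k$-differentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cN$ be a $d$-dimensional subvariety of the moduli space of projectivized
$k$-differentials of finite area. D.-M.~Nguyen proved that integrating the $d$-th
power of the Chern form of the Hodge norm over $\cN$ gives the degree of the
tautological line bundle on the closure of $\cN$. We give a short proof of this
theorem which treats all $k\geq 1$ at once. It uses two elementary properties of
the flat area: it grows at most logarithmically when a node forms, and the Schwarz
lemma bounds its curvature from one side. Stokes' theorem does the rest. Neither
the asymptotic theory of Hodge structures nor any compactification of strata or of
spaces of cyclic covers is needed.
\end{abstract}

\maketitle

\section{Statements of the results}\label{sec:intro}

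\subsection{Curvature of the Hodge norm and intersection numbers}
Fix integers $k\geq 1$ and $g,n\geq 0$ with $2g-2+n>0$. Let $\Hext$ be the vector
bundle over $\ol{\Mod}_{g,n}$ whose fiber at a stable pointed curve
$(C,x_1,\dots,x_n)$ is
$$
H^0\big(C,K_C^{\otimes k}((k-1)(x_1+\dots+x_n))\big),
$$
where $K_C$ is the dualizing sheaf. We write $\PHext$ for the bundle of lines in
$\Hext$, $\OO(-1)$ for its tautological line bundle, and $\PH$ for the part lying
over $\Mod_{g,n}$. When $C$ is smooth, an element $\eta$ of the fiber has a finite
{\em area} and a {\em Hodge norm},
$$
A(\eta):=\int_C|\eta|^{2/k},\qquad \|\eta\|:=A(\eta)^{k/2}.
$$
Here $|\phi\,dz^k|^{2/k}$ stands for $|\phi|^{2/k}\frac{\imath}{2}dz\wedge d\bar z$.
This defines a Hermitian metric on $\OO(-1)$ over $\PH$. Its curvature is
$\Theta=-\partial\bar\partial\log\|\eta\|^2$, where $\eta$ is any local holomorphic
frame. The purpose of this paper is to give a new proof of the following theorem.

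\begin{Theorem}[Nguyen {\cite[Th.~1.1]{Ng22}}]\label{th:main}
Let $\cN\subset\PH$ be an algebraic subvariety of dimension $d$, with regular locus
$\cN_0$ and closure $\ol{\cN}\subset\PHext$. Then $\Theta^d$ is absolutely
integrable on $\cN_0$, and
\begin{equation}\label{eq:main}
\int_{\cN_0}\Big(\frac{\imath}{2\pi}\Theta\Big)^d=c_1^d(\OO(-1))\cdot[\ol{\cN}].
\end{equation}
\end{Theorem}

Both sides are taken in the orbifold sense. For $k\geq 2$ the Hodge norm need not
be smooth where the orders of the zeros and poles jump. It is smooth on a dense
Zariski open subset of $\cN_0$ (see \S\ref{sec:area}), and the integral is computed
on this set of full measure.

\begin{Corollary}[{\cite[Cor.~1.2]{Ng22}}]\label{cor:vanish}
If $k=1$ and $d\geq 2g$, then $c_1^d(\OO(-1))\cdot[\ol{\cN}]=0$.
\end{Corollary}

\subsection{Volumes of linear subvarieties}
Consider an algebraic subvariety of a stratum of Abelian differentials whose local
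branches are open subsets of vector subspaces in period coordinates. It is called
an {\em absolutely rigid linear subvariety} if these subspaces inject into absolute
cohomology and the Hermitian intersection form is non-degenerate on their images.
That form then induces a volume form $d\mu$ on the projectivization, whose
definition is recalled in \S\ref{sec:vol}. The same construction applies to the
strata in case b) below. Theorem~\ref{th:main} was motivated by the following
consequence.

\begin{Theorem}[{\cite[Th.~1.3]{Ng22}}]\label{th:vol}
Let $\cM\subset\PH$ be the projectivization of either
\begin{itemize}
\item[a)] an absolutely rigid linear subvariety, with $k=1$, or
\item[b)] a stratum of $k$-differentials, with $k\geq 2$, in which no zero or
marked point has order divisible by $k$.
\end{itemize}
Then, with $d=\dim\cM$,
$$
\mu(\cM)=\frac{(-1)^d}{k^d}\cdot\frac{\pi^{d+1}}{(d+1)!}\cdot
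c_1^d(\OO(-1))\cdot[\ol{\cM}].
$$
\end{Theorem}

\subsection{Context and earlier proofs}\label{subsec:context}
The difficulty in \eqref{eq:main} is that the Hodge norm is singular at the
boundary. The usual remedy is Mumford's notion of a good metric \cite{Mum77}, but
the Hodge norm fails to be good on the moduli spaces of multi-scale differentials
(see \cite[\S1]{CMZ}). Two ways around this have been used.

Costantini, M\"oller and Zachhuber \cite{CMZ} proved \eqref{eq:main} for strata.
They construct the space of multi-scale $k$-differentials and estimate the
curvature in perturbed period coordinates. Costantini, M\"oller and Schwab
\cite[Prop.~4.2]{CMS} extended this result to linear submanifolds.

Nguyen's proof for arbitrary $\cN$ builds on his work with Koziarz \cite{KN21}. It
rests on a theorem of Koll\'ar \cite[Th.~5.1]{Kol87} about Chern forms of Hodge
metrics, and hence on the several-variable estimates of Cattani, Kaplan and Schmid
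\cite{CKS}. To apply that theorem, Nguyen constructs an orbifold resolution of
$\ol{\cN}$ and identifies the Hodge bundle with a canonical extension. For
$k\geq 2$ he also uses the description of closures of strata in \cite{BCGGM} and
moduli spaces of admissible covers.

The proof below uses none of these tools. Its main point is that a bound on the
{\em size} of the norm and a {\em one-sided} bound on its curvature are enough. No
derivative of the norm has to be computed in a degenerating family, and cyclic
covers are taken only of smooth curves. The earlier methods also show that the
powers of $\Theta$ represent Chern classes as currents. That statement is not part
of Theorem~\ref{th:main}, and we do not discuss it.

Each ingredient of our argument has a classical source, and what we contribute is
their combination. Lemma~\ref{lm:comparison} is a smooth case of the comparison
principle of pluripotential theory \cite{BT82}, \cite[Th.~1.16]{BEGZ}.
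Lemma~\ref{lm:mass} says that certain potentials have full mass in the sense of
Guedj and Zeriahi \cite{GZ07}. Chern--Weil formulas based on such masses are
developed in general by Botero, Burgos Gil, Holmes and de Jong \cite{BBHJ} and by
Xia \cite{Xia}. The K\"ahler form in Lemma~\ref{lm:discs} goes back to Carlson and
Griffiths \cite{CG72}. Lemma~\ref{lm:growth} is the familiar plumbing estimate
(compare \cite{Mas76}). Lemma~\ref{lm:schwarz} is a form of the distance-decreasing
property of period maps \cite{GS69}, and is related to Forni's variational formulas
\cite{For02}. We prove all five lemmas in full.

\subsection{Outline of the proof of Theorem~\ref{th:main}}\label{subsec:outline}
We replace $\ol{\cN}$ by a projective manifold $X$, and work on the complement $U$
of a normal crossing divisor. By the Schwarz lemma, $mP-\imath\Theta\geq 0$ for
large $m$, where $P$ is a K\"ahler form of Poincar\'e type on $U$. By the growth of
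the area, $mP-\imath\Theta$ differs from a K\"ahler form on $X$ by $\ddb$ of a
function of $\log\log$ growth. Stokes' theorem shows that a semipositive form of
this kind loses no mass at the boundary. The resulting identity is polynomial in
$m$, and its value at $m=0$ is \eqref{eq:main}.

We take four standard facts for granted. Throughout, $\Delta$ is the open unit disc.
\begin{itemize}
\item[(F1)] There is a projective variety carrying a family of stable $n$-pointed
curves of genus $g$ whose moduli map to $\ol{\Mod}_{g,n}$ is finite and surjective
\cite[Ch.~XII, \S9, and Ch.~XIV]{ACG}.
\item[(F2)] A smooth dense Zariski open subset $U$ of a projective variety $X'$ is
the complement of a simple normal crossing divisor in a projective manifold $X$
which has a morphism to $X'$ extending the identity of $U$ \cite{Hir64}.
\item[(F3)] Near a node of a fiber, a family of nodal curves is analytically of the
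form $zw=\tau(x)$, with $\tau$ a holomorphic function on the base. There $dz/z$
generates the relative dualizing sheaf \cite[Ch.~X, \S2]{ACG}.
\item[(F4)] For a holomorphic family $(Y_t)$ of compact Riemann surfaces over a
polydisc, the subspaces $H^{1,0}(Y_t)\subset H^1(Y_t,\C)=H^1(Y_0,\C)$ vary
holomorphically. So does the class of any relative holomorphic $1$-form
\cite[Ch.~10]{Voi}.
\end{itemize}

\section{A Chern--Weil criterion}\label{sec:criterion}
In this section $X$ is a compact K\"ahler manifold of dimension $d\geq 1$,
$D=\sum_jD_j$ is a simple normal crossing divisor (possibly empty), and
$U:=X\setminus D$. Choose a smooth metric on each $\OO(D_j)$ for which the
canonical section $s_j$ satisfies $\rho_j:=-\log|s_j|^2\geq 1$, and set
$$
\rho:=1+\sum_j\rho_j.
$$
The forms $\ddb\rho_j$ extend to smooth closed forms on $X$. The function $\rho$ is
an {\em exhaustion} of $U$, meaning that all the sets $\{\rho\leq c\}$ are compact.

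Call a smooth function $\varphi:U\to\R$ {\em small} if $|\varphi|-\eps\rho$ is
bounded above for every $\eps>0$. Small functions form a vector space. If $\varphi$
is small, then $\eps\rho\pm\varphi$ are exhaustions for every $\eps>0$.

\subsection{Comparison of masses}
\begin{Lemma}\label{lm:comparison}
Let $\beta,\beta'$ be smooth closed semipositive $(1,1)$-forms on $U$. If
$\beta'=\beta+\ddb v$ for a smooth exhaustion $v$, then
$\int_U\beta^d\leq\int_U(\beta')^d$.
\end{Lemma}
\begin{proof}
Given $c\in\R$, choose a smooth convex function $\chi$ with $\chi'=0$ on
$(-\infty,c]$ and $\chi'=1$ on $[c+1,\infty)$. The closed form
$$
\beta_c:=\beta+\ddb\chi(v)
=(1-\chi'(v))\,\beta+\chi'(v)\,\beta'+\chi''(v)\,\imath\partial v\wedge\bar\partial v
$$
is semipositive, and equals $\beta$ on $\{v<c\}$. Moreover $\beta_c-\beta'$ is the
differential of the compactly supported form $\imath(\chi'(v)-1)\bar\partial v$.
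Hence $\beta_c^d-(\beta')^d$ is also the differential of a compactly supported
form. By Stokes' theorem,
$$
\int_{\{v<c\}}\beta^d\leq\int_U\beta_c^d=\int_U(\beta')^d.
$$
Now let $c\to\infty$.
\end{proof}

\begin{Lemma}\label{lm:mass}
Let $\alpha$ be a K\"ahler form on $X$, and let $\varphi$ be a small function such
that $\beta:=\alpha+\ddb\varphi$ is semipositive on $U$. Then
$\int_U\beta^d=\int_X\alpha^d$.
\end{Lemma}
\begin{proof}
Let $\gamma$ be the smooth extension of $\ddb\rho$ to $X$. For $\eps>0$ close to
$0$ the forms $\alpha\pm\eps\gamma$ are positive. On $U$ we have
$$
\beta=(\alpha-\eps\gamma)+\ddb(\eps\rho+\varphi),\qquad
\alpha+\eps\gamma=\beta+\ddb(\eps\rho-\varphi).
$$
Applying Lemma~\ref{lm:comparison} twice gives
$\int_X(\alpha-\eps\gamma)^d\leq\int_U\beta^d\leq\int_X(\alpha+\eps\gamma)^d$.
Now let $\eps\to 0$.
\end{proof}

\subsection{Holomorphic discs in $U$}
The function $\psi:=-\sum_j\log\rho_j$ is small. For a positive form
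$P=\imath\sum P_{jl}\,dz_j\wedge d\bar z_l$ and a tangent vector
$v=\sum v_j\,\partial/\partial z_j$, we write $|v|_P^2:=\sum P_{jl}v_j\bar v_l$.

\begin{Lemma}\label{lm:discs}
There are a K\"ahler form $\omega$ on $X$ and a constant $c>0$ with the following
properties. The form $P:=\omega+\ddb\psi$ is positive on $U$, and every tangent
vector $v$ to $U$ with $|v|_P\leq c$ equals $f'(0)$ for some holomorphic map
$f:\Delta\to U$.
\end{Lemma}
\begin{proof}
We have
$\ddb\psi=\sum_j\rho_j^{-2}\,\imath\partial\rho_j\wedge\bar\partial\rho_j
-\sum_j\rho_j^{-1}\,\ddb\rho_j$, and the second sum is bounded with respect to any
metric on $X$. Taking for $\omega$ a large multiple of a K\"ahler form, we get
\begin{equation}\label{eq:P}
P\geq\tfrac12\,\omega+\sum_j\rho_j^{-2}\,\imath\partial\rho_j\wedge\bar\partial\rho_j>0.
\end{equation}
Cover $X$ by finitely many sets $(\frac12\Delta)^d$, each contained in a chart
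$\Delta^d$ in which $D=\{z_1\cdots z_a=0\}$ for some $a\geq 0$. It suffices to find
$c$ for one such set. Number the components so that $D_j=\{z_j=0\}$ for $j\leq a$.
Then $\rho_j+\log|z_j|^2$ is smooth on $\Delta^d$ for $j\leq a$.

Let $v$ be a tangent vector at $x\in(\frac12\Delta)^d\cap U$. By \eqref{eq:P} we
have $|v_j|\leq C_1|v|_P$ for all $j$, and for $j\leq a$,
$$
|v_j/x_j|\leq|\partial\rho_j(v)|+C_2|v|_P\leq(\rho_j(x)+C_2)\,|v|_P
\leq C_3\log(1/|x_j|)\,|v|_P.
$$
The constants do not depend on $x$ or $v$. If
$|v|_P\leq c:=\min(\frac{1}{2C_1},\frac{1}{C_3})$, put
$$
f_j(t):=x_j\exp(tv_j/x_j)\quad(j\leq a),\qquad f_j(t):=x_j+tv_j\quad(j>a).
$$
For $t\in\Delta$ we have $0<|f_j(t)|\leq|x_j|^{1-|t|}<1$ if $j\leq a$, and
$|f_j(t)|<1$ if $j>a$. So $f$ maps $\Delta$ to $U$, with $f(0)=x$ and $f'(0)=v$.
\end{proof}

\subsection{The criterion}
\begin{Proposition}\label{prop:criterion}
Let $L$ be a holomorphic line bundle on $X$ with a smooth metric $\|.\|_0$. Let
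$\|.\|$ be a smooth metric on $L_{|U}$, with curvature $\Theta$. Assume that
\begin{itemize}
\item[(i)] the function $u:=\log(\|.\|^2/\|.\|_0^2)$ is small, and
\item[(ii)] there is a constant $M$ such that, for every holomorphic map
$f:\Delta\to U$, we have $f^*(\imath\Theta)\leq M\,\imath\,dt\wedge d\bar t$ at $t=0$.
\end{itemize}
Then $\Theta^d$ is absolutely integrable on $U$, and
$\int_U(\frac{\imath}{2\pi}\Theta)^d=c_1^d(L)\cdot[X]$.
\end{Proposition}
\begin{proof}
Let $\Theta_0$ be the curvature of $\|.\|_0$, so that
$\imath\Theta=\imath\Theta_0-\ddb u$. Take $\omega,P,c$ as in Lemma~\ref{lm:discs}.
Applying (ii) to discs with $|f'(0)|_P=c$ gives $\imath\Theta\leq Mc^{-2}P$ on $U$.
Hence, for all large real $m$, the form $m\omega-\imath\Theta_0$ is K\"ahler on $X$
and
$$
mP-\imath\Theta=(m\omega-\imath\Theta_0)+\ddb(m\psi+u)
$$
is semipositive on $U$. Since $m\psi+u$ is small, Lemma~\ref{lm:mass} gives
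\begin{equation}\label{eq:poly}
\int_U(mP-\imath\Theta)^d=\int_X(m\omega-\imath\Theta_0)^d.
\end{equation}
The integrand on the left is non-negative, so it is absolutely integrable.

Choose $d+1$ distinct large values $m_0,\dots,m_d$. By Lagrange interpolation there
are real numbers $b_0,\dots,b_d$ such that $Q(0)=\sum_jb_jQ(m_j)$ for every
polynomial $Q$ of degree at most $d$. Thus, pointwise,
$$
(-\imath\Theta)^d=\sum_jb_j(m_jP-\imath\Theta)^d,\qquad
(-\imath\Theta_0)^d=\sum_jb_j(m_j\omega-\imath\Theta_0)^d.
$$
So $\Theta^d$ is absolutely integrable, and \eqref{eq:poly} gives
$\int_U(\frac{\imath}{2\pi}\Theta)^d=\int_X(\frac{\imath}{2\pi}\Theta_0)^d
=c_1^d(L)\cdot[X]$.
\end{proof}

\section{The area in families of $k$-differentials}\label{sec:area}

\subsection{A smooth model}\label{subsec:model}
Both sides of \eqref{eq:main} are additive over irreducible components, and the
case $d=0$ is trivial. We therefore assume that $\cN$ is irreducible and $d\geq 1$.

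Pull back $\PHext$ to the variety given by (F1). In the preimage of $\ol{\cN}$,
choose an irreducible component $X'$ that maps onto $\ol{\cN}$. Then $X'$ is a
projective variety, finite over $\ol{\cN}$ of some degree $\delta>0$. It carries a
family of stable pointed curves, with a line of $k$-differentials on each fiber.

Over the preimage of $\cN$, let $S$ be the reduced subvariety of this family formed
by the marked points and the zeros of the differentials. The fibers there are
smooth and connected and the differentials are non-zero, so $S$ is finite over the
base. In characteristic zero a finite morphism of reduced varieties is \'etale over
a dense open subset of the target. Hence there is a dense Zariski open set
$\cN_1\subset\cN_0$, with preimage $U\subset X'$, such that $U\to\cN_1$ and
$S_{|U}\to U$ are both finite \'etale. In particular $U$ is smooth.

By (F2) we can write $U=X\setminus D$ as in \S\ref{sec:criterion}, with a morphism
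$X\to X'$. By pullback, $X$ carries a family $\cC\to X$ of stable curves $C_x$ with
marked sections $\sigma_1,\dots,\sigma_n$. Let $L$ be the pullback of $\OO(-1)$ to
$X$. A local frame $\eta$ of $L$ is a holomorphic section of
$$
\cK:=K_{\cC/X}^{\otimes k}\big((k-1)(\sigma_1+\dots+\sigma_n)\big)
$$
whose restriction $\eta_x$ to each fiber $C_x$ is not identically zero. We give
$L_{|U}$ the Hodge norm, and still denote its curvature by $\Theta$.

\subsection{Growth near the boundary}
\begin{Lemma}\label{lm:growth}
Let $\eta$ be a frame of $L$ near a point $p\in X$. There are constants
$c_1,c_2>0$ such that $c_1\leq A(\eta_x)\leq c_2\,\rho(x)$ for all $x\in U$ close
to $p$.
\end{Lemma}
\begin{proof}
The differential $\eta_p$ is non-zero at some smooth unmarked point of $C_p$.
Integrating over a product neighborhood of this point gives the lower bound.

For the upper bound, cover $C_p$ by finitely many charts of $\cC$ of the following
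two types, where $W$ is a neighborhood of $p$. By properness, these charts cover
$C_x$ for all $x$ close to $p$.
\begin{itemize}
\item Charts $\Delta\times W$, which meet the marked sections at most along $z=0$.
Here $\eta=\phi\,z^{1-k}dz^k$.
\item Charts $\{(z,w,x)\in\Delta^2\times W:\ zw=\tau(x)\}$ as in (F3), with
$\tau(p)=0$, which do not meet the marked sections. Here $\eta=\phi\,(dz/z)^k$.
\end{itemize}
In both cases $\phi$ is holomorphic, and we choose the charts small enough for it
to be bounded.

A chart of the first type contributes a bounded amount to $A(\eta_x)$, because
$|z|^{-2+2/k}$ is integrable on $\Delta$. In a chart of the second type, $\tau$ has
no zero in $U$, because the fibers over $U$ are smooth. Near $p$ it is therefore a
unit times a monomial in local equations of the $D_j$, so that
$\log(1/|\tau|)=O(\rho)$. The contribution of this chart is at most a constant times
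\[
\int_{|\tau(x)|<|z|<1}\frac{\imath\,dz\wedge d\bar z}{2|z|^2}
=2\pi\log\frac{1}{|\tau(x)|}=O(\rho(x)).\qedhere
\]
\end{proof}

\subsection{Curvature along discs}
\begin{Lemma}\label{lm:schwarz}
The Hodge norm on $L_{|U}$ is smooth. For every holomorphic map $f:\Delta\to U$ we
have $f^*(\imath\Theta)\leq k\,\imath\,dt\wedge d\bar t$ at $t=0$.
\end{Lemma}
\begin{proof}
Let $B$ be a polydisc and $f:B\to U$ a holomorphic map. Pull back $\cC$ and $S$ to
$B$, and choose a frame $\eta$ of $f^*L$ over all of $B$.

We first recall the canonical cyclic cover. Away from $S$, the $k$-th roots of
$\eta$ in the relative cotangent bundle form an unramified cover of degree $k$.
This cover carries a relative $1$-form $\xi$ with $\xi^k=\eta$. Since $S$ is
\'etale over $U$, near any of its points there is a fiber coordinate $z$ such that
$S=\{z=0\}$ and $\eta=(\text{unit})\cdot z^{\kappa}dz^k$, with $\kappa>-k$. There
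the cover is a disjoint union of copies of $z=w^r$, $w\neq0$, where
$r=k/\gcd(k,\kappa)$, and
$$
\xi=(\text{unit})\cdot w^{r(\kappa+k)/k-1}\,dw.
$$
The exponent is a non-negative integer. Adding the points $w=0$, we obtain a
holomorphic family $(Y_t)_{t\in B}$ of compact Riemann surfaces, possibly
disconnected, with non-zero holomorphic $1$-forms $\xi_t$.

Identify each $H^1(Y_t,\C)$ with $H:=H^1(Y_0,\C)$, and let
$h(a):=\frac{\imath}{2}\int a\wedge\bar a$ be the Hermitian intersection form on
$H$. Then
\begin{equation}\label{eq:area}
k\,A(\eta_t)=h([\xi_t]).
\end{equation}
By (F4) the class $[\xi_t]$ is holomorphic in $t$. Taking for $f$ a chart of $U$,
we see that the norm is smooth.

Now let $B=\Delta$ and $F_t:=H^{1,0}(Y_t)\subset H$. The decomposition
$H=F_0\oplus\ol{F}_0$ is $h$-orthogonal, and $h$ is positive definite on $F_0$ and
negative definite on $\ol{F}_0$. We thus have Hermitian norms on the two summands
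such that $h(a+b)=|a|^2-|b|^2$ for $a\in F_0$ and $b\in\ol{F}_0$. Since $h$ is
positive definite on $F_t$ and $\dim F_t=\dim F_0$, the space $F_t$ is the graph of
a linear map $Z(t):F_0\to\ol{F}_0$ of operator norm less than $1$. By (F4) the map
$Z$ is holomorphic in $t$, and $Z(0)=0$. The Schwarz lemma, applied to
$\langle Z(t)a,b\rangle$ for unit vectors $a$ and $b$, shows that $Z(t)$ has norm
at most $|t|$.

Write $[\xi_t]=a(t)+Z(t)a(t)$, where $a:\Delta\to F_0\setminus\{0\}$ is
holomorphic. By \eqref{eq:area},
$$
k\,A(\eta_t)=|a(t)|^2-|Z(t)a(t)|^2\geq(1-|t|^2)\,|a(t)|^2,
$$
with equality at $t=0$. So the function
$\log A(\eta_t)-\log(1-|t|^2)-\log|a(t)|^2$ has a minimum at $0$, and its Laplacian
there is non-negative. As $\log|a(t)|^2$ is subharmonic, it follows that
$$
\partial_t\partial_{\bar t}\log A(\eta_t)\big|_{t=0}\geq
\partial_t\partial_{\bar t}\log(1-|t|^2)\big|_{t=0}=-1.
$$
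Since $f^*(\imath\Theta)=-k\,\ddb\log A(\eta_t)$, this is the required inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}
Fix a smooth metric $\|.\|_0$ on $L$, and let $u$ be as in
Proposition~\ref{prop:criterion}. In a local frame,
$u=k\log A(\eta)-\log\|\eta\|_0^2$. By Lemma~\ref{lm:growth} and the compactness of
$X$ we have $|u|\leq k\log\rho+O(1)$, which gives hypothesis (i).
Lemma~\ref{lm:schwarz} gives smoothness and hypothesis (ii).

Since $U\to\cN_1$ is finite \'etale of degree $\delta$, the Hodge norm is smooth
over $\cN_1$ and $\Theta^d$ is absolutely integrable there. By
Proposition~\ref{prop:criterion} and the projection formula,
$$
\delta\int_{\cN_1}\Big(\frac{\imath}{2\pi}\Theta\Big)^d
=\int_U\Big(\frac{\imath}{2\pi}\Theta\Big)^d
=c_1^d(L)\cdot[X]=\delta\cdot c_1^d(\OO(-1))\cdot[\ol{\cN}].
$$
As $\cN_0\setminus\cN_1$ has measure zero, this proves \eqref{eq:main}.
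\end{proof}

\section{Proof of Corollary~\ref{cor:vanish}}
The deductions in this section and the next are essentially those of \cite{Ng22}.
We include them for completeness.
\begin{proof}
Let $k=1$. By \eqref{eq:area}, $\Theta$ is locally the pullback, under the map
sending a differential to its cohomology class, of a $(1,1)$-form on an open subset
of $\Pb H^1(C,\C)$. This projective space has dimension $2g-1$. So $\Theta^d=0$ for
$d\geq 2g$, and Theorem~\ref{th:main} applies.
\end{proof}

\section{Volumes}\label{sec:vol}
\subsection{The volume form}
Let $\cM$ be as in Theorem~\ref{th:vol}. Near a regular point, the class $[\xi]$ in
\eqref{eq:area} identifies the cone over $\cM$ with an open subset of a subspace
$V\subset H$ of dimension $d+1$ on which $h$ is non-degenerate. In case a) this is
the definition. In case b) it is the description of period coordinates in
\cite{BCGGM,Ng19}, with $V$ an eigenspace of the deck group of the cyclic cover.

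Let $\vartheta:=\frac{\imath}{2}\partial\bar\partial h$, a constant symplectic form
on $V$. By definition, $d\mu$ is the pushforward to $\Pb V$ of the restriction of
$\vartheta^{d+1}/(d+1)!$ to $\{0<h<1\}$. We keep the sign convention of
\cite{Ng22}: if $h_{|V}$ has $q$ negative directions, then $d\mu$ has sign $(-1)^q$
with respect to the complex orientation.

\subsection{Proof of Theorem~\ref{th:vol}}
\begin{proof}
Given a positive line in $V$, choose linear coordinates in which this line is
$[1:0:\dots:0]$ and $h=|z_0|^2+\sum_{j=1}^d\epsilon_j|z_j|^2$, with
$\epsilon_j=\pm1$. Put $w_j:=z_j/z_0$ and
$\nu:=\bigwedge_{j=1}^d\epsilon_j\frac{\imath}{2}dw_j\wedge d\bar w_j$. Then
$$
\frac{\vartheta^{d+1}}{(d+1)!}=|z_0|^{2d}\,\frac{\imath}{2}dz_0\wedge d\bar z_0\wedge\nu.
$$
Integrating over $|z_0|<1$ gives $d\mu=\frac{\pi}{d+1}\,\nu$ at $w=0$. By
\eqref{eq:area} we also have
$\imath\Theta=-k\,\ddb\log(1+\sum_j\epsilon_j|w_j|^2)$, so that
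$(\frac{\imath}{2\pi}\Theta)^d=(-k/\pi)^d\,d!\,\nu$ at $w=0$. The positive line was
arbitrary, and therefore
$$
d\mu=\frac{(-1)^d}{k^d}\cdot\frac{\pi^{d+1}}{(d+1)!}\cdot
\Big(\frac{\imath}{2\pi}\Theta\Big)^d
$$
on the regular locus of $\cM$. It remains to integrate and to apply
Theorem~\ref{th:main}.
\end{proof}

\end{document}
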